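# The Bohr–Sommerfeld rule with half-forms by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Charles's Bohr–Sommerfeld theorem for Berezin–Toeplitz operators on a compact Riemann surface. It includes the half-form correction, the $O(k^{-2})$ error, disconnected level sets and the exact count of eigenvalues. The proof uses no Bergman kernel asymptotics, no stationary phase and no Fourier integral operators. The quasimodes come from one exact integration by parts, and their completeness comes from Rellich's lemma.

## 1. Introduction

### The theorem

Let $M$ be a compact connected Riemann surface with Kähler form $\omega=iG\,dz\wedge d\bar z$, and put $\Delta=G^{-1}\partial_z\partial_{\bar z}$. Let $L$ and $L_1$ be Hermitian holomorphic line bundles, with $L$ of curvature $-i\omega$. Let $\delta$ be a half-form bundle, that is, a square root of the canonical bundle with the induced metric. Put $K=L_1\otimes\delta$. All connections are Chern connections.

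Let $\mathcal H_k$ be the space of holomorphic sections of $L^k\otimes K$, and let $\Pi$ be the $L^2$-orthogonal projector onto it. We consider self-adjoint operators $T_k$ on $\mathcal H_k$ such that, in operator norm,

$$T_k=\Pi\big(f+k^{-1}(f_1-\tfrac12\Delta f)\big)+O(k^{-2}),\qquad f,f_1\in C^\infty(M,\mathbb R). \tag{1}$$

Every self-adjoint Toeplitz operator with normalized symbol $f+\hbar f_1+\cdots$ in the sense of [C3] has this form, by definition.

The Hamiltonian vector field $X$ of $f$ is defined by $\omega(X,\cdot)=-df$. Thus

$$X=Z+\bar Z,\qquad Z=\xi\,\partial_z,\qquad \xi=iG^{-1}f_{\bar z}.$$

Let $I$ be an open interval of regular values of $f$. The components $\Gamma^1,\dots,\Gamma^m$ of $f^{-1}(I)$ are cylinders. Each circle $\Gamma^j_\lambda=\Gamma^j\cap f^{-1}(\lambda)$ is an orbit of $X$, with time parameter $t$ and period $\tau^j(\lambda)$. Let $e^{ia^j(\lambda)}$ and $e^{ia_1^j(\lambda)}$ be the holonomies of $L$ and $L_1$ along this orbit, with $a^j,a^j_1$ smooth on $I$.

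Restricting $(1,0)$-forms to the orbit makes $\delta$ a square root of its complexified cotangent bundle. So there is a section $\sqrt{dt}$ of $\delta$ along the orbit, given locally by

$$\sqrt{dt}=\xi^{-1/2}\sqrt{dz}.$$

After one period it is multiplied by $(-1)^{\epsilon^j}$, where $\epsilon^j\in\{0,1\}$. This is the index of [C3], since the set $\{s\in\delta|_{\Gamma^j_\lambda}: s^2>0\}=\mathbb R^*\sqrt{dt}$ is connected exactly when $\epsilon^j=1$. Put

$$S_k^j(\lambda)=k\,a^j(\lambda)+a_1^j(\lambda)+\epsilon^j\pi-\oint_{\Gamma^j_\lambda}f_1\,dt,\qquad \Sigma^j(k)=\{\lambda\in I: S^j_k(\lambda)\in2\pi\mathbb Z\}.$$

Let $\Sigma(k)$ be the union of the $\Sigma^j(k)$. Eigenvalues and points of $\Sigma(k)$ are always counted with multiplicity.

**Theorem.** *Let $J\subset I$ be a compact interval. There are constants $C_0,C_1,k_0$ with the following property. Let $k\ge k_0$, and let $\lambda_-\le\lambda_+$ be points of $J$ at distance at least $C_0k^{-2}$ from $\Sigma(k)$. Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $T_k$ in $(\lambda_-,\lambda_+)$, and let $\lambda'_1\le\dots\le\lambda'_{N'}$ be the points of $\Sigma(k)$ in that interval. Then $N=N'$, and*

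$$|\lambda_q-\lambda'_q|\le C_1k^{-2}\qquad(1\le q\le N).$$

The main theorem of [C3], Theorem 2.1 there, is the case $f_1=0$, with the stronger assumption that the endpoints are at distance at least $Ck^{-1}$ from $\Sigma(k)$. It allows either orientation of the circles. This makes no difference: reversing the orientation negates $a^j$ and $a^j_1$ modulo $2\pi$ and preserves $\epsilon^j$.

### Previous proofs

The result is due to Charles. He proved the Bohr–Sommerfeld conditions in [C2] and gave the half-form version in [C3]. His proof has three main ingredients:

1. the asymptotic description of the Schwartz kernels of Toeplitz operators [C1];
2. complex stationary phase, carried to the subprincipal term, to compute the action of $T_k$ on Lagrangian sections;
3. a microlocal normal form, obtained by quantizing symplectomorphisms, to show that the quasimodes account for all eigenvalues [C2].

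The most recent treatment I know is Vũ Ngọc's sheaf-theoretic proof [V], which also covers pseudodifferential operators. It rests on a normal form by Fourier integral operators, and it refers to Charles for the subprincipal term in the Toeplitz case. Deleporte and Le Floch [DL] obtain exponentially small errors for real-analytic data and allow non-self-adjoint perturbations. They use complex Fourier integral operators. These methods also give the higher-order corrections, which are not part of the theorem and are not treated here.

### What is new

The contribution is the proof, which uses none of the three ingredients above. It does not use the composition, functional calculus or trace formulas for Toeplitz operators either. Its only non-elementary inputs are the Hodge decomposition on a compact Riemann surface and Rellich's lemma.

- Ingredients 1 and 2 are replaced by the exact identity in Lemma 2(a). The half-form correction comes from differentiating one product twice, and the $O(k^{-2})$ error comes from applying the same identity a second time.
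- Ingredient 3 is replaced by an $H^1$ bound for the quotient of an eigenfunction by a quasimode (Proposition 4). Completeness of the quasimodes then reduces to completeness of Fourier series.

Several of the tools are borrowed. Lemma 1(a) is the integration by parts behind Tuynman's formula [T]. Dividing an amplitude by the derivative of the phase is a classical device, used for Bergman kernels in [BBS]. The Gaussian ansatz is that of [C2], and [CL] observes that the $\bar\partial$-estimate controls its projection. Kostant–Souriau operators are used to estimate Toeplitz operators in [CP].

Sections 2–5 contain the whole proof. Section 6 is a complement: it shows that the same computation gives the transport formula of [C3] in every dimension.

## 2. Three standard facts

For a vector field $V=v\,\partial_z$ put $\operatorname{div}V=G^{-1}\partial_z(Gv)$. This is the divergence with respect to $\omega$. Note that $\operatorname{div}Z=i\Delta f$. We write $(\cdot,\cdot)$ for pointwise Hermitian products and $\langle\cdot,\cdot\rangle$ for $L^2$ products.

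**Lemma 1.** *Let $k$ be large, let $s$ be a smooth section of $L^k\otimes K$, and let $u\in\mathcal H_k$. Then:*

(a) $\Pi\big(\nabla_Vs+(\operatorname{div}V)s\big)=0$ *for every smooth vector field $V$ of type $(1,0)$;*

(b) $\|\nabla u\|\le Ck^{1/2}\|u\|$;

(c) $\|s-\Pi s\|\le Ck^{-1/2}\|\bar\partial s\|$.

*Proof.* Since $\nabla_{\bar V}u=0$, we have $(\nabla_Vs+(\operatorname{div}V)s,u)=\operatorname{div}\big((s,u)V\big)$. This has integral zero, which proves (a).

Let $\sigma$ be a section of any Hermitian line bundle with a unitary connection of curvature $-i\kappa\omega$. Normalize $|dz|^2=G^{-1}$. Stokes' theorem for the 1-form $(\nabla\sigma,\sigma)$ gives

$$\|\nabla^{1,0}\sigma\|^2=\|\nabla^{0,1}\sigma\|^2+\int_M\kappa|\sigma|^2\omega .$$

For $\sigma=u$ we have $\kappa=k+O(1)$, and (b) follows.

For a $(0,1)$-form $\sigma$ with values in $L^k\otimes K$, we again have $\kappa=k+O(1)$, and $|\nabla^{1,0}\sigma|=|\bar\partial^*\sigma|$. Hence $\|\sigma\|\le Ck^{-1/2}\|\bar\partial^*\sigma\|$. By the Hodge decomposition, $s-\Pi s=\bar\partial^*\sigma$ for some such $\sigma$. Therefore

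$$\|s-\Pi s\|^2=\langle\bar\partial s,\sigma\rangle\le Ck^{-1/2}\|\bar\partial s\|\,\|s-\Pi s\|.\qquad\blacksquare$$

## 3. Quasimodes

Fix a cylinder $\Gamma^j$ and drop the index $j$. Measure the time $t$ from a transversal and put $\theta=t/\tau(f)\in\mathbb R/\mathbb Z$. Then $(\theta,f)$ are coordinates on the cylinder, and $\omega=\tau(f)\,df\wedge d\theta$. By Stokes' theorem $a'=\tau$, so on compact subsets of $I$

$$S_k'=k\tau+O(1). \tag{2}$$

Let $E\in J$, $\Gamma=\Gamma^j_E$ and $y=f-E$. We work in a tube $|y|<y_0$ around $\Gamma$, with $y_0$ small and independent of $E$. The notation $O(y^l)$ means $y^l$ times a smooth object. All constructions depend smoothly on $E$, and later on a bounded real parameter $\beta$, so all estimates are uniform in these parameters.

### The Gaussian section

Call a section over the universal cover of $\Gamma$, or of the tube, *quasi-periodic* if the shift $\theta\mapsto\theta+1$ multiplies it by a constant of modulus one, its *multiplier*.

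A quasi-periodic section $s_0$ of $L$ or $K$ along $\Gamma$ has an extension $s$ with the same multiplier and with $\bar\partial s=O(y^5)$. Indeed, $\bar Zy\neq0$. So in a smooth frame over the cylinder, the equation $\bar\partial s=0$ reads

$$\partial_ys=A\,\partial_\theta s+Bs,$$

with $A,B$ smooth and periodic. Take $s=\sum_{l=0}^5s_l(\theta)y^l$, and determine $s_1,\dots,s_5$ successively by matching powers of $y$. We call $s$ *the extension* of $s_0$.

Let $F$ be the extension of a unit parallel section of $L$ along $\Gamma$. Its multiplier is $e^{ia(E)}$. Write $\nabla F=-i\alpha\otimes F$. Then $\alpha$ is a single-valued 1-form on the tube, and $d\alpha=\omega$. Locally $\alpha=p\,dz+O(y^5)\,d\bar z$. At points of $\Gamma$ the form $\alpha$ kills both $X$ and $\bar Z$, so it vanishes. Together with $d\alpha=\omega$, this gives

$$p|_\Gamma=0,\qquad p_{\bar z}=-iG+O(y^4). \tag{3}$$

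We draw two consequences, shrinking $y_0$ if necessary.

First, $\varphi=-\log|F|^2$ satisfies $d\varphi=i(\alpha-\bar\alpha)$. So $\varphi$ and $d\varphi$ vanish on $\Gamma$, and $\varphi=\rho y^2$ with $\rho$ smooth. On $\Gamma$ we have $2\rho|f_z|^2=\varphi_{z\bar z}=ip_{\bar z}=G$. Thus

$$|F|^2=e^{-\rho y^2}\ \text{ with }\rho\ge c>0,\qquad\text{and hence}\qquad \|k^{1/4}y^lF^k\|_{L^2(\text{tube})}=O(k^{-l/2}). \tag{4}$$

Second, $p/y$ is smooth and nowhere zero. So there is a unique smooth $(1,0)$ vector field $V$ on the tube with

$$\alpha(V)=y,\qquad\text{namely } V=v\,\partial_z,\quad v=y/p.$$

### The key identity

On sections of $K$, define the operator

$$D=\tfrac1i(\nabla_V+\operatorname{div}V).$$

It does not depend on $k$.

**Lemma 2.** *Let $g$ be a quasi-periodic section of $K$ supported in $|y|\le y_0/2$.*

(a) *If $F^kg$ is single-valued, then*

$$\Pi(y\,F^kg)=k^{-1}\,\Pi(F^kDg).$$

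(b) *Suppose that along $\Gamma$ we have $\bar\partial g=0$ and $g=\ell\otimes\sqrt{dt}$, with $\ell$ a section of $L_1$. Then along $\Gamma$*

$$(D-\tfrac12\Delta f)\,g=\tfrac1i(\nabla_X\ell)\otimes\sqrt{dt}.$$

*Proof.* (a) We have $(\nabla_V+\operatorname{div}V)(F^kg)=-iky\,F^kg+iF^kDg$. Apply Lemma 1(a).

(b) Apply $iG^{-1}\partial_{\bar z}$ to $f-E=pv$. By (3),

$$\xi=v+iG^{-1}p\,v_{\bar z}+O(y^4).$$

Apply $\partial_{\bar z}$ once more and use (3) again. We obtain

$$\xi=v\quad\text{and}\quad \xi_{\bar z}=2v_{\bar z}\qquad\text{on }\Gamma. \tag{5}$$

So the function $h=2v-\xi$ satisfies $h=\xi$ and $h_{\bar z}=0$ on $\Gamma$. As $X$ is tangent to $\Gamma$, it follows that $X\xi=Xh=\xi h_z$ there.

Now $\sqrt{dt}=\xi^{-1/2}\sqrt{dz}$ and $\nabla dz=-\partial\log G\otimes dz$. Hence along $\Gamma$

$$\nabla_X\sqrt{dt}=-\tfrac12\big(h_z+h\,\partial_z\log G\big)\sqrt{dt}=-\tfrac12\operatorname{div}(2V-Z)\sqrt{dt}=\big(\tfrac i2\Delta f-\operatorname{div}V\big)\sqrt{dt}.$$

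Finally, $\nabla_Vg=\nabla_Xg$ on $\Gamma$, because $V=Z$ and $\bar\partial g=0$ there. The Leibniz rule gives (b). $\blacksquare$

### Construction of the quasimodes

For $\beta\in\mathbb R$, let $\ell_\beta$ be the section of $L_1$ along $\Gamma$ that solves

$$\tfrac1i\nabla_X\ell+f_1\ell=\beta\ell$$

and equals a fixed unit frame at $\theta=0$. It has norm one, and $\ell_\beta=e^{i\beta t}\ell_0$.

Let $g_\beta$ be the extension of $\ell_\beta\otimes\sqrt{dt}$, multiplied by a fixed cutoff $\chi(y)$ that equals $1$ near $0$ and is supported in $|y|\le y_0/2$. The multiplier of $F^kg_\beta$ is $\exp i\big(S_k(E)+\beta\tau(E)\big)$. So $F^kg_\beta$ is single-valued exactly when

$$S_k(E)+\beta\tau(E)\in2\pi\mathbb Z.$$

The solutions are $\beta_n=\beta_0+2\pi n/\tau(E)$ for $n\in\mathbb Z$, where we choose $0\le\beta_0<2\pi/\tau(E)$. For fixed $n$, the number $\beta_n$ is bounded uniformly in $k$ and $E$. Put

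$$\psi_n=k^{1/4}F^kg_{\beta_n}\in C^\infty(M,L^k\otimes K).$$

By (4), $\|\psi_n\|$ is bounded above and below by positive constants for fixed $n$ and large $k$.

By (2), for fixed $n$ and large $k$ there is a unique $\mu_n$ near $E$ with $S_k(\mu_n)=S_k(E)+\beta_n\tau(E)$. The $\mu_n$ are the consecutive points of $\Sigma^j(k)$ around $E$, and

$$\mu_n=E+\beta_n/k+O(k^{-2}). \tag{6}$$

We now restore the index $j$. For $\nu=(j,n)$ we write $\psi_\nu$ and $\mu_\nu$, and we put $e_\nu=\Pi\psi_\nu/\|\Pi\psi_\nu\|$.

**Proposition 3.** *For fixed $\nu\neq\nu'$, uniformly in $E\in J$,*

$$\|\psi_\nu-\Pi\psi_\nu\|=O(k^{-2}),\qquad \|(T_k-\mu_\nu)e_\nu\|=O(k^{-2}),\qquad \langle e_\nu,e_{\nu'}\rangle=O(k^{-1}).$$

*Proof.* Write $\psi=\psi_\nu$ and $\beta=\beta_n$. We have $\bar\partial\psi=k\cdot k^{1/4}F^k\,O(y^5)$, which has norm $O(k^{-3/2})$ by (4). Lemma 1(c) gives the first estimate. In particular $e_\nu$ is well defined for large $k$.

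By that estimate, (1) and Lemma 2(a),

$$(T_k-E-\beta/k)\,\Pi\psi=k^{-1}\,\Pi(k^{1/4}F^kr)+O(k^{-2}),\qquad r=(D-\tfrac12\Delta f+f_1-\beta)\,g_\beta .$$

By Lemma 2(b) and the equation for $\ell_\beta$, the section $r$ vanishes on $\Gamma$. So $r/y$ is smooth, and Lemma 2(a) applies again:

$$\Pi(k^{1/4}F^kr)=k^{-1}\,\Pi\big(k^{1/4}F^kD(r/y)\big)=O(k^{-1}).$$

With (6), this proves the second estimate.

If $\nu$ and $\nu'$ belong to different cylinders, then $\psi_\nu$ and $\psi_{\nu'}$ have disjoint supports, and the third estimate follows from the first. If they belong to the same cylinder, then $|\mu_\nu-\mu_{\nu'}|\ge c/k$. Self-adjointness gives $(\mu_\nu-\mu_{\nu'})\langle e_\nu,e_{\nu'}\rangle=O(k^{-2})$, and the third estimate follows. $\blacksquare$

## 4. The quasimodes are complete

In this section $k\to\infty$ along a sequence, and $E=E_k\in J$ may depend on $k$.

**Proposition 4.** *There is no sequence of unit vectors $u=u_k\in\mathcal H_k$ such that $\|(T_k-E)u\|=O(k^{-1})$ and $\langle u,e_\nu\rangle\to0$ for every $\nu$.*

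*Proof.* Suppose there is one. Then also $\langle u,\psi_\nu\rangle\to0$ for every $\nu$. Passing to a subsequence, we may assume that $E_k$ converges.

**Step 1: $u$ almost solves a first-order equation.** On all of $M$, put $y=f-E$ and consider the Kostant–Souriau operator

$$P=y+\tfrac1{ik}\nabla_X .$$

Since $\nabla_Xu=\nabla_Zu$, Lemma 1(a) and (1) give

$$\Pi Pu=\Pi\big((y-k^{-1}\Delta f)u\big)=(T_k-E)u+O(k^{-1})=O(k^{-1}).$$

Let $W$ be a vector field of type $(0,1)$, and let $R^K$ be the curvature of $K$. Using $\nabla_Wu=0$ and $\omega(W,X)=Wf$, we get

$$\nabla_WPu=(Wf)u+\tfrac1{ik}\big(\nabla_{[W,X]}-ik\,\omega(W,X)+R^K(W,X)\big)u=\tfrac1{ik}\big(\nabla_{[W,X]}+R^K(W,X)\big)u .$$

Finitely many such $W$ span $T^{0,1}M$, so Lemma 1(b) gives $\|\bar\partial Pu\|=O(k^{-1/2})$. Lemma 1(c) then gives $\|Pu-\Pi Pu\|=O(k^{-1})$. Hence

$$\|Pu\|=O(k^{-1}). \tag{7}$$

By Lemma 1(b) again, $\|yu\|\le\|Pu\|+k^{-1}\|\nabla_Xu\|=O(k^{-1/2})$. So there is a constant $C$ such that

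$$\|u\|_{L^2(|y|\ge Rk^{-1/2})}\le C/R\qquad\text{for all }R>0. \tag{8}$$

**Step 2: divide by a quasimode.** Fix a cylinder and drop $j$ again. Let $U_R$ be the part of the cylinder where $|y|<Rk^{-1/2}$. In this step $k$ is large and constants may depend on $R$. On $U_R$ we have

$$c\,k^{1/4}\le|\psi_0|\le Ck^{1/4},\qquad|\bar\partial\psi_0|\le C|\psi_0|,\qquad k|P\psi_0|\le C|\psi_0| .$$

The first two bounds follow from (4) and the definition of the extensions. For the third, note that $P\psi_0=\big(y-\alpha(X)+O(k^{-1})\big)\psi_0$. By (3) and (5),

$$y-\alpha(X)=p(v-\xi)+O(y^5)=O(y^2).$$

Write $u=w\psi_0$ on $U_R$, where $w$ is a function. Then

$$(\bar\partial w)\,\psi_0=-w\,\bar\partial\psi_0,\qquad (Xw)\,\psi_0=ik\,(Pu-wP\psi_0).$$

The fields $X$ and $\bar Z$ span the complexified tangent space. Therefore

$$k^{1/4}(|w|+|dw|)\le C(|u|+k|Pu|).$$

The right side is bounded in $L^2$ by (7). In the coordinates $\theta$ and $\eta=k^{1/2}y$, this says

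$$\int_{|\eta|<R}\big(|w|^2+|\partial_\theta w|^2+k\,|\partial_\eta w|^2\big)\,d\theta\,d\eta\le C .$$

By Rellich's lemma and a diagonal argument, a subsequence of $w$ converges in $L^2_{\rm loc}(\mathbb R/\mathbb Z\times\mathbb R)$. Since $\partial_\eta w\to0$, the limit is a function $w_\infty(\theta)$ in $L^2(\mathbb R/\mathbb Z)$.

**Step 3: the limit is zero.** On $\Gamma$ we have $g_{\beta_n}=e^{2\pi in\theta}g_{\beta_0}$ and $|g_{\beta_0}|=|\sqrt{dt}|$. So, as densities and locally uniformly in $(\theta,\eta)$,

$$(\psi_0,\psi_n)\,\omega\ \longrightarrow\ e^{-2\pi in\theta}\,e^{-\rho(\theta)\eta^2}\,\gamma(\theta)\,d\theta\,d\eta .$$

Here $\rho$ and $\gamma=\tau|\sqrt{dt}|^2$ are evaluated on the limiting circle. Both are smooth and positive.

By (8) and the Cauchy–Schwarz inequality,

$$\Big|\langle u,\psi_n\rangle-\int_{U_R}w\,(\psi_0,\psi_n)\,\omega\Big|\le C_n/R,$$

with $C_n$ independent of $R$. Let $k\to\infty$ and then $R\to\infty$. We obtain

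$$\int_0^1w_\infty(\theta)\,\gamma(\theta)\sqrt{\pi/\rho(\theta)}\;e^{-2\pi in\theta}\,d\theta=0\qquad\text{for all }n\in\mathbb Z.$$

Hence $w_\infty=0$, and so $\|u\|_{L^2(U_R)}\to0$ for every $R$.

Repeat Steps 2 and 3 for each of the $m$ cylinders, passing to a further subsequence each time. Together with (8), this gives $1=\lim\|u\|\le C/R$ for every $R$, a contradiction. $\blacksquare$

## 5. Proof of the theorem

Given $C_0$ and $k$, call a point of $J$ *good* if its distance from $\Sigma(k)$ is at least $C_0k^{-2}$.

**Lemma 5.** *If $C_0$ is large enough, the following holds for all large $k$. Whenever $E$ and $E'$ are good and $E\le E'\le E+1/k$, the interval $[E,E']$ contains as many eigenvalues of $T_k$ as points of $\Sigma(k)$.*

*Proof.* Suppose not. Then there are a sequence $k\to\infty$ and intervals $[E_k,E'_k]\subset J$ of length at most $1/k$ on which the two counts differ, and for which

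$$k^2\operatorname{dist}\big(\{E_k,E_k'\},\Sigma(k)\big)\to\infty. \tag{9}$$

Construct the quasimodes at $E=E_k$. By (2), the points of $\Sigma(k)$ in $[E_k,E'_k]$ are of the form $\mu_{(j,n)}$ with $n$ bounded. Passing to a subsequence, we may assume that they are exactly the $\mu_\nu$ with $\nu$ in a fixed finite set $\mathcal A$.

Let $Q$ be the spectral projector of $T_k$ for $[E_k,E'_k]$. By Proposition 3, (9) and the spectral theorem,

$$\|e_\nu-Qe_\nu\|\to0\quad(\nu\in\mathcal A),\qquad\|Qe_\nu\|\to0\quad(\nu\notin\mathcal A).$$

The Gram matrix of $(Qe_\nu)_{\nu\in\mathcal A}$ therefore tends to the identity, so $\operatorname{rank}Q\ge|\mathcal A|$ for large $k$. Since the two counts differ, $\operatorname{rank}Q>|\mathcal A|$.

Hence the range of $Q$ contains a unit vector $u$ orthogonal to $e_\nu$ for all $\nu\in\mathcal A$. For $\nu\notin\mathcal A$ we have $|\langle u,e_\nu\rangle|\le\|Qe_\nu\|\to0$. Also $\|(T_k-E_k)u\|\le1/k$. This contradicts Proposition 4. $\blacksquare$

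Fix such a $C_0$, put $C_1=(2m+1)C_0$, and let $k$ be large. By (2), the points of each $\Sigma^j(k)$ near $J$ are at least $c/k$ apart. So in a subinterval of $J$ of length $C_1k^{-2}$, the points that are not good have measure at most $2mC_0k^{-2}$. Every such subinterval therefore contains a good point.

Lemma 5 with $E=E'$ shows that good points are not eigenvalues. Subdividing at good points, we conclude that the two counts agree on *every* interval with good endpoints. In particular $N=N'$.

Now fix $q$. Choose good points $E<\lambda'_q<E'$ in $[\lambda_-,\lambda_+]$, each within $C_1k^{-2}$ of $\lambda_q'$. (If $\lambda_-$ or $\lambda_+$ is that close, use it.) Then $[\lambda_-,E]$ contains fewer than $q$ eigenvalues, and $[\lambda_-,E']$ contains at least $q$. Hence $E<\lambda_q\le E'$, and $|\lambda_q-\lambda'_q|\le C_1k^{-2}$. The theorem is proved. $\blacksquare$

## 6. Complement: the transport formula in any dimension

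The main technical result of [C3], Theorem 3.4 there, gives the subprincipal term of a Toeplitz operator acting on a Lagrangian section. We derive that formula by the method of Lemma 2, in $L^2$ form and for compactly supported symbols.

Let $M$ be compact Kähler of complex dimension $d$, with $\omega=i\sum G_{ab}\,dz^a\wedge d\bar z^b$. Let $\Delta$ be its holomorphic Laplacian, and let $T_k$ satisfy (1). Lemma 1(a) holds with the same proof, and $Z=X^{1,0}$ still satisfies $\operatorname{div}Z=i\Delta f$, as one sees in normal coordinates. We use two classical facts:

- Lemma 1(c) holds in every dimension. This is the Kodaira–Hörmander estimate [MM, §1.5].
- A smooth section $s$ along a totally real submanifold has an extension $\tilde s$ with $\bar\partial\tilde s=O(\mathrm{dist}^5)$ [HW]. We take $\tilde s$ compactly supported when $s$ is.

Let $\Gamma$ be a Lagrangian submanifold on which $f=E$. Work in a small chart around a point of $\Gamma$, over which $K=L_1\otimes\delta$. Let $F$ be such an extension of a unit parallel section of $L|_\Gamma$. For a compactly supported section $s$ of $K|_\Gamma$, put

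$$\Psi[s]=k^{d/4}\,\Pi(F^k\tilde s).$$

Let $\mathcal L_X$ act on $K|_\Gamma$ by $\nabla_X$ on $L_1$, and by the Lie derivative on $\delta|_\Gamma$, which is a square root of $\Lambda^dT^*\Gamma\otimes\mathbb C$.

**Proposition 6.** *In $L^2$ norm,*

$$(T_k-E)\Psi[s]=k^{-1}\Psi\big[(f_1+\tfrac1i\mathcal L_X)s\big]+O(k^{-2}).$$

*Proof.* Write $\nabla F=-i\alpha\otimes F$ and $\alpha^{1,0}=\sum p_a\,dz^a$. As in (3), the $p_a$ vanish on $\Gamma$, and $\omega=\sum\bar\partial p_a\wedge dz^a+O(\mathrm{dist}^4)$. So the $\bar\partial p_a$ are linearly independent, and the $p_a$ generate the ideal of functions vanishing on $\Gamma$.

The function $\varphi=-\log|F|^2$ vanishes to second order on $\Gamma$, and $i\partial\bar\partial\varphi=\omega$ there. Its Hessian is therefore positive on the normal bundle, so $|F|^2\le e^{-c\,\mathrm{dist}^2}$. As in Proposition 3, $\Psi[s]=k^{d/4}F^k\tilde s+O(k^{-2})$.

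Divide $f-E$ by the $p_a$, extend the restrictions to $\Gamma$ of the quotients, and divide the differences again. This gives

$$f-E=\sum h^ap_a+\sum c^{ab}p_ap_b,\qquad \bar\partial h^a=O(\mathrm{dist}^5),\quad c^{ab}=c^{ba}.$$

Put $H=\sum h^a\partial_a$ and $V=H+\sum c^{ab}p_b\,\partial_a$, so that $\alpha(V)=f-E$. Apply $\bar\partial$ to the display, and compare with $\bar\partial f=-\iota_Z\omega=\sum Z^a\,\bar\partial p_a+O(\mathrm{dist}^4)$. We get $Z^a=h^a+2\sum c^{ab}p_b+O(\mathrm{dist}^2)$, that is,

$$V=\tfrac12(H+Z)+O(\mathrm{dist}^2). \tag{10}$$

Let $\Omega=dz^1\wedge\dots\wedge dz^d$. On $\Gamma$ we have $H=Z$ and $\bar\partial h^a=0$. Hence

$$\mathcal L_X(\Omega|_\Gamma)=(d\,\iota_H\Omega)|_\Gamma=\Big(\sum\partial_ah^a\Big)\Omega|_\Gamma,\qquad \nabla_X\Omega=-(H\log\det G)\,\Omega .$$

So $\mathcal L_X=\nabla_X+\frac12\operatorname{div}H$ on $K|_\Gamma$. With $D=\frac1i(\nabla_V+\operatorname{div}V)$ as before, (10) shows that

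$$r=(D-\tfrac12\Delta f+f_1)\tilde s\quad\text{restricts on }\Gamma\text{ to}\quad s_1=(f_1+\tfrac1i\mathcal L_X)s.$$

The identity of Lemma 2(a) gives $(T_k-E)\Psi[s]=k^{-1}k^{d/4}\,\Pi(F^kr)+O(k^{-2})$. Finally, $r-\tilde s_1=\sum p_ar_a$ with $r_a$ smooth and compactly supported. Since $p_a=\alpha(\partial_a)$, the same identity with $\partial_a$ in place of $V$ gives $k^{d/4}\,\Pi\big(F^k(r-\tilde s_1)\big)=O(k^{-1})$. $\blacksquare$
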